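\documentclass[12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ub}{\bar u}
\newcommand{\yb}{\bar y}
\newcommand{\vv}{\langle v^2\rangle}
\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip .8cm
\begin{center}
{\Large Relativistic and light quark corrections\\[2mm]
to direct $B\to J/\Psi$ and $B\to\eta_c$ decays}
\vskip 1.8cm
\end{center}
\begin{abstract}
We calculate the complete order $\alpha_s v^2$ correction to the colour
singlet rates for $b\to J/\Psi+X$ and $b\to\eta_c+X$, where $v$ is the charm
quark velocity in the bound state. The order $\alpha_s$ rates have so far been
known only at $v=0$. In the $\alpha_s^2$ term that is not suppressed by the
small singlet Wilson coefficient, we also calculate the part proportional to
the number of light flavours. All results are given in closed form. At order
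$v^2$ the two-body $J/\Psi$ rate is infrared divergent, and we show that the
divergence cancels against gluon emission. At fixed meson mass and decay
constant, the leading term in the double expansion of Bergstr\"om and
Ernstr\"om is multiplied by about $1+3.2\vv\approx1.7$ for the $J/\Psi$. The
flavour independent part of the $\alpha_s^2$ term is still incomplete. An
estimate that includes the new terms leaves the singlet rate far below the
data.
\end{abstract}
\end{titlepage}

Inclusive production in $b$ hadron decays has by now been measured for most of
the low lying charmonium states, including the $\eta_c$ \cite{lhcb}. In
nonrelativistic QCD (NRQCD) \cite{bbl} these rates constrain the colour octet
matrix elements \cite{kls,bmr}, provided that the colour singlet contribution
can be subtracted. For $S$ waves the singlet contribution involves no poorly
known normalization, but it has proved hard to calculate.

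The difficulty was identified by Bergstr\"om and Ernstr\"om \cite{be}, who
obtained the order $\alpha_s$ rate at $v=0$ and found it to be negative at the
$M_b$ scale. The singlet Wilson coefficient $C_0$ is much smaller than the
octet coefficient $C_2$, and they proposed to expand in both $C_0/C_2$ and
$\alpha_s$. The leading term, of order $\alpha_sC_2^2$, is then gluon emission
from the $c\bar c$ pair. Soares and Torma \cite{st} calculated the two-body
part of the $\alpha_s^2C_2^2$ term and argued that the multi-body parts are
small. Beneke, Maltoni and Rothstein \cite{bmr} extended the order $\alpha_s$
calculation to all $S$ and $P$ wave channels, and questioned that argument.

All three calculations set $v=0$ in the $S$ wave channels. Relativistic
corrections were studied at tree level by Ma \cite{ma}, who noted that in the
singlet channel they are absorbed into the meson mass and decay constant. This
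is not so for the terms involving $C_2$. Since $v^2$ is as large as $\alpha_s$,
the $\alpha_sv^2C_2^2$ term belongs to the first correction in the double
expansion. The order $\alpha_sv^2$ has recently been reached for inclusive
$J/\Psi$ production in $e^+e^-$ annihilation \cite{ee}, but we know of no such
calculation for $B$ decays.

In this paper we obtain all singlet terms of order $\alpha_sv^2$, for both
$J/\Psi$ and $\eta_c$. We also obtain the $\alpha_s^2n_fC_2^2$ term, where
$n_f$ is the number of light flavours. It is a gauge invariant part of the
three- and four-body contributions left out in \cite{be,st,bmr}. As will be
seen, the corrections to the leading $J/\Psi$ term are large. We have not
calculated the multi-body $\alpha_s^2C_2^2$ contributions that are independent
of $n_f$.

We use the effective Hamiltonian
\begin{equation}
{\cal H}_{eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*
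\left[\frac{C_0}{3}(\bar c\Gamma^\mu c)(\bar s\Gamma_\mu b)
+2C_2(\bar cT^a\Gamma^\mu c)(\bar sT^a\Gamma_\mu b)\right],
\end{equation}
with $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$ and with the coefficients in the naive
dimensional regularization (NDR) scheme \cite{bw}. As in the earlier work we
assume NRQCD factorization, treat the $b$ quark as free and neglect the $s$
quark mass. Penguin contributions are omitted.

For a meson $H$ of mass $M$ and momentum $P$ we write, up to a phase,
$\langle H|\bar c\Gamma^\mu c|0\rangle=fMe^\mu$. Here $e^\mu$ is the conjugate
polarization vector for the $J/\Psi$ and $P^\mu/M$ for the $\eta_c$. The only
other parameter needed through order $v^2$ is
$\vv=\langle{\bf q}^2\rangle/M_c^2$, where $\langle{\bf q}^2\rangle$ is the
ratio of the NRQCD vacuum-to-meson matrix elements with two derivatives and
with none \cite{bodwin}. Following \cite{ma,jia} we keep the physical $M$ in
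the kinematics, which is allowed by the relation $M^2=4M_c^2(1+\vv)$
\cite{gk}. We define
\begin{equation}
{\cal K}=\frac{G_F^2|V_{cb}V_{cs}|^2M_b^3f^2}{144\pi},\quad
x=\frac{M^2}{M_b^2},\quad a=\frac{\alpha_s(\mu)C_F}{4\pi},\quad
w=\frac{\vv}{3}.
\end{equation}

Our result for the colour singlet rate is
\begin{align}
\frac{\Gamma}{\cal K}={}&C_0^2\,(g_0-ag_1)-aC_0C_2\,(g_2+wh_2)\nonumber\\
&+aC_2^2\left\{g_3+wh_3-\frac{\alpha_sn_f}{6\pi}
\left[\left(\log\frac{\mu^2}{M_b^2}+\frac53\right)g_3-n_3\right]\right\}.
\label{main}
\end{align}
The $g_i$ are the known $v=0$ functions, while $h_2$, $h_3$ and $n_3$ are new.
The $C_0^2$ term needs no calculation. Colour forbids one-gluon exchange
between the two singlet currents, so all its dependence on $v$ is contained in
$f$ and $M$, and $g_1$ is the correction to the $b\to s$ current alone
\cite{jk,bmr}. For the $J/\Psi$, $g_1=(G_1-8G_0)/{\cal K}$ in the notation of
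\cite{be}.

To write the other functions we use the abbreviations
\begin{gather}
u=\frac{x}{2-x},\quad \ub=1-u,\quad L_x=\log\frac2x,\quad
\ell=\log(1-x)-i\pi,\nonumber\\
\phi(x)=x-1-\log x,\quad \Theta={\rm artanh}\sqrt{1-x},\quad
\Omega=2\Li(1-x)+\tfrac32\log^2x,\nonumber\\
\Phi_0=2\Li\Big(\frac1{2-x}\Big)-2\Li(u)
+2\log x\,\log\frac{2-x}{1-x}-\frac12\log^2x .
\end{gather}
For the $J/\Psi$ we have $g_0=(1-x)^2(1+2x)$ and
\begin{align}
g_3={}&\tfrac49(1-x)(1+37x-8x^2)-\tfrac83(1-6x)\log x,\nonumber\\
h_3={}&\tfrac89(1-x)(1-71x+28x^2)-\tfrac{16}3(1+6x)\log x,\label{h3}\\
n_3={}&2g_3\log(1-x)+\tfrac83\Big[-\tfrac{83}{36}-\tfrac{55}2x
+\tfrac{497}{12}x^2-\tfrac{209}{18}x^3\nonumber\\
&+\big(\tfrac{25}3-15x+\tfrac{15}2x^2-\tfrac43x^3\big)\log x-(1-6x)\Omega
\nonumber\\
&+\tfrac13(14+67x-21x^2)\sqrt{1-x}\,\Theta
+\big(4-24x+\tfrac{27}2x^2-\tfrac72x^3\big)\Theta^2\Big].\label{n3}
\end{align}
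The interference terms are sums of real and virtual parts,
\begin{align}
g_2&=\rho_0-2(1-x)^2\,{\rm Re}\,(a_L+2xa_T),\nonumber\\
h_2&=\rho_1-2(1-x)^2\,{\rm Re}\,(b_L+2xb_T).\label{h2}
\end{align}
With a gluon mass $\lambda$ as regulator the real parts are
\begin{align}
\rho_0={}&2(1-x)(1+9x+12x^2)+44x^2\log x,\nonumber\\
\rho_1={}&\rho_0+32x^2\phi(x)
\left[1+\log\frac{(1-x)^2M_b^2}{x\lambda^2}\right]\nonumber\\
&+64x^2\left[2(1-x)-2\Li(1-x)-\tfrac34\log^2x\right].\label{rho}
\end{align}
The one-loop amplitudes for longitudinal and transverse $J/\Psi$ are
$a_L+wb_L$ and $a_T+wb_T$. With $c_\mu=-18-6\log(\mu^2/M_b^2)$,
\begin{align}
a_L={}&c_\mu+2u+\ub(3-u)\ell,\qquad
a_T=c_\mu+2+\ub\ell+4uL_x-4\log2,\nonumber\\
b_L={}&u\ub(8-3u-3u^2)\ell-\Big(\frac{16u^2}{\ub}+6u^2+4u^3\Big)L_x
+\Big(6+\frac{16u}{\ub}\Big)\log2\nonumber\\
&-6-16u+4u^2+6u^3,\nonumber\\
b_T={}&\frac{8x}{(1-x)^2}\Big[\Phi_0-\phi(x)\log\frac{\lambda^2}{M_b^2}\Big]
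+(6+4u-u^2-u^3)\ell\nonumber\\
&+\frac{(6+76u+46u^2)\log2-(32u+78u^2+24u^3-2u^4-4u^5)L_x}{\ub^2}\nonumber\\
&-4+6u-6u^2+\frac{16u(1+u)}{\ub}.\label{bLT}
\end{align}
An important feature is the $\log\lambda$ in $b_T$. It contributes
$32x^2\phi(x)\log\lambda^2$ to $h_2$ and cancels the corresponding term in
$\rho_1$, so that $h_2$ is finite.

For the $\eta_c$ we have $g_0=(1-x)^2$ and
\begin{align}
g_3={}&\tfrac49(1-x)(-11+7x-2x^2)-\tfrac83\log x,\qquad h_3=2g_3,\nonumber\\
n_3={}&2g_3\log(1-x)+\tfrac83\Big[\tfrac{205}{36}-2x-\tfrac{103}{12}x^2
+\tfrac{44}9x^3\nonumber\\
&+\big(\tfrac73-3x+\tfrac32x^2-\tfrac13x^3\big)\log x-\Omega\nonumber\\
&-\tfrac13(10+17x-15x^2)\sqrt{1-x}\,\Theta
+\big(4-\tfrac92x^2+\tfrac52x^3\big)\Theta^2\Big],\nonumber\\
g_2={}&\rho_P-2(1-x)^2\,{\rm Re}\,a_P,\qquad
h_2=\rho_P-2(1-x)^2\,{\rm Re}\,b_P,\nonumber\\
\rho_P={}&2(1-x)(1-3x)-4x^2\log x,\qquad a_P=c_\mu-2u+\ub(3+u)\ell,\nonumber\\
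b_P={}&u\ub(8+9u+3u^2)\ell-\Big(\frac{32u^2}{\ub}-18u^2-4u^3\Big)L_x
+\Big(6+\frac{32u}{\ub}\Big)\log2\nonumber\\
&-6-16u-16u^2-6u^3.\label{etac}
\end{align}

To derive these results we work in the rest frame of the pair, in units where
$M=2$, and put $\xi=1/x$ and $\tau_0=\xi-1$. The $b$ and $s$ momenta are $p_b$
and $p$. The $c$ and $\bar c$ are on shell, with momenta
$p_{1,2}=(1,\pm\beta{\bf n})$ and squared mass $m^2=1-\beta^2$. By the usual
matching procedure \cite{bp}, the meson amplitude through order $v^2$ is found
by averaging over the unit vector ${\bf n}$ and setting $\beta^2=3w$. Since we
normalize to $f$, we divide by the same average of the current
$J^\mu\propto\bar u_c\Gamma^\mu v_c$. For a spin triplet, explicit spinors give
$J^0=0$ and
\begin{equation}
{\bf J}={\bf e}+i\beta\,{\bf n}\times{\bf e}
-(1-m)({\bf n}\cdot{\bf e})\,{\bf n},
\end{equation}
while $J^\mu=(m,{\bf 0})$ for a spin singlet. To order $\beta^2$ the last term
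of ${\bf J}$ rescales all averaged amplitudes by a common factor, as does the
factor $m$ in the spin singlet case. Both cancel in the ratio and can be
dropped.

For any four-vector let $\bar k=k^0+\boldsymbol\sigma\cdot{\bf k}$ and
$\hat k=k^0-\boldsymbol\sigma\cdot{\bf k}$. The Born amplitude is
$s^\dagger\bar e\,b$, with left-handed two-component spinors $s$ and $b$. With
$\nu=\beta\,\boldsymbol\sigma\cdot{\bf n}$ we have for both mesons
\begin{equation}
\bar J=\bar e+\bar J_A,\qquad \bar J'=\bar e-\bar J_A,\qquad
\bar J_A=\tfrac12[\nu,\bar e],
\end{equation}
where the prime denotes ${\bf n}\to-{\bf n}$. For the $\eta_c$, $\bar e=1$ and
$\bar J_A=0$. If the $S_i$ are even strings of $\gamma$ matrices and $S_i^R$
the reversed strings, the Fierz identity gives
\begin{equation}
(\bar u_cS_1\Gamma^\mu S_2v_c)(\bar u_sS_3\Gamma_\mu S_4u_b)
=(\bar u_c\Gamma^\mu v_c)(\bar u_sS_3S_1^R\Gamma_\mu S_2^RS_4u_b).
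\label{fierz}
\end{equation}
Every diagram is thereby reduced to a $2\times2$ matrix between $s^\dagger$ and
$b$.

We begin with the emission of a gluon of momentum $k$ and conjugate
polarization $\epsilon$. Apart from the coupling and colour factor the
amplitude is $s^\dagger Rb$, with $R=C_0R_0+C_2R_8$ and
\begin{align}
R_0&=\frac{(2p\cdot\epsilon+\bar\epsilon\hat k)\bar e}{2p\cdot k}
-\frac{\bar e(2p_b\cdot\epsilon-\hat k\bar\epsilon)}{2p_b\cdot k},\nonumber\\
R_8&=\left\langle
\frac{(2p_1\cdot\epsilon+\bar k\hat\epsilon)\bar J}{2p_1\cdot k}
-\frac{\bar J(2p_2\cdot\epsilon+\hat\epsilon\bar k)}{2p_2\cdot k}
\right\rangle_{\bf n}.\label{R}
\end{align}
Choose $k=\tau(1,0,0,1)$ and let $z=p\cdot k/P\cdot k$,
$t=\xi-(1+z)(1+\tau)$ and $h=\sqrt{zt}$. Then
\begin{equation}
\hat p=2\begin{pmatrix}z&-h\\-h&t\end{pmatrix},\qquad
\hat p_b=2\begin{pmatrix}1+z&-h\\-h&1+\tau+t\end{pmatrix}.
\end{equation}
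The contribution to $\Gamma/{\cal K}$ is $ax^3\int\tau\,d\tau\,dz\,(R,R)$ over
the region $z,\tau,t\ge0$. Here $(R,R')$ is
${\rm Tr}[\hat pR\hat p_bR'^\dagger]$ summed over polarizations.

Let $E_{ij}$ be the matrix units. The polarizations $+,-,0$ correspond to
$\bar e$ or $\bar\epsilon$ equal to $\sqrt2E_{12}$, $\sqrt2E_{21}$, $\sigma_3$.
We expand (\ref{R}) using $\langle\beta^2n^in^j\rangle=w\delta^{ij}$. With
$d=2w/\tau$ and $\kappa=h/[\tau z(1+z)]$, the configurations with $R_8\ne0$ are
\begin{equation}
\begin{array}{cc|c|c}
\epsilon&e&R_8&R_0\\ \hline
+&-&-(2+d)E_{11}+dE_{22}&E_{11}/z-\kappa E_{21}\\
-&+&(2+d)E_{11}-dE_{22}&E_{11}/(1+z)-\kappa E_{12}\\
+&0&\sqrt2(1+w+d)E_{12}&-[E_{12}/z+\kappa\sigma_3]/\sqrt2\\
-&0&-\sqrt2(1+w+d)E_{21}&-[E_{21}/(1+z)+\kappa\sigma_3]/\sqrt2\\ \hline
+&\eta_c&-\sqrt2(1+w)E_{12}&[E_{12}/z-\kappa]/\sqrt2\\
-&\eta_c&\sqrt2(1+w)E_{21}&[E_{21}/(1+z)-\kappa]/\sqrt2
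\end{array}
\end{equation}
The terms in $d$ describe electric dipole radiation from the octet $P$ wave
pair created by $\bar J_A$. With $W=z(1+\tau)+t(1+2z)$, the traces for the
$J/\Psi$ are, to order $w$,
\begin{align}
(R_8,R_8)&=32z(1+z)+8(1+2w)W+16d\,[2z(1+z)-2tz+W],\label{88}\\
\tau(R_8,R_0)&=-4(1+w)\Big[\frac{(4+\tau)t}{1+z}+\tau(3+\tau)\Big]
-16w-\frac{32w\,t}{\tau(1+z)}.\label{80}
\end{align}
For the $\eta_c$ they are $(R_8,R_8)=8(1+2w)W$ and
$(R_8,R_0)=-4(1+w)\xi/(1+z)$.

At fixed $\eta=x(1+\tau)=(P+k)^2/M_b^2$ the variable $z$ runs from 0 to
$1/\eta-1$. The integrals of $4z(1+z)$, $xW$ and $xtz$ over this range are
\begin{equation}
F_1=\frac{2(1-\eta)^2(2+\eta)}{3\eta^3},\quad
F_2=\frac{(1-\eta)^2(1+2\eta)}{3\eta^2},\quad
F_3=\frac{(1-\eta)^3}{6\eta^2}.
\end{equation}
With $\Delta=\eta-x$ we get for the $J/\Psi$
\begin{gather}
g_3=8\int_x^1\!d\eta\,\Delta(xF_1+F_2),\quad
h_3=16\int_x^1\!d\eta\,[x^2F_1+(\eta+x)F_2-4xF_3],\nonumber\\
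\rho_0=8\int_x^1\!d\eta\Big[(\eta+3x)\phi(\eta)
+\frac{\Delta(\eta+2x)(1-\eta)}{\eta}\Big].
\end{gather}
For the $\eta_c$, $g_3=h_3/2=8\int d\eta\,\Delta F_2$ and
$\rho_P=-8\int d\eta\,\Delta\log\eta$. These elementary integrals give the
expressions stated above. From (\ref{80}) we also have
$\rho_1=\rho_0+32x^2\phi(x)+64x^3{\cal I}$, where
${\cal I}=\int d\tau\,dz\,t/[\tau(1+z)]$ diverges at $\tau=0$.

To regulate ${\cal I}$, consider a soft gluon of mass $\lambda$ and energy
$\omega$, and let $\sigma$ be its velocity component along the $s$ quark. The
singular term is the product of the dipole current
$p_1/p_1\cdot k-p_2/p_2\cdot k$ with $p/p\cdot k-p_b/p_b\cdot k$. It is
weighted by a factor from $\bar J_A$ which, after the polarization sum, is
proportional to ${\bf n}\cdot{\bf p}$. Only the component of the dipole along
${\bf p}$ survives the average, and the product is proportional to
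\begin{equation}
\frac{1+\sigma}{\omega^2(1-\beta_b\sigma)},\qquad\beta_b=\frac{1-x}{1+x}.
\end{equation}
This has no collinear singularity. Neither this factor nor the measure
$\omega\,d\omega\,d\sigma$ depends on $\lambda$, whose only effect is the
restriction $\omega>\lambda/\sqrt{1-\sigma^2}$. In the soft limit
$z=\tau_0(1-\sigma)/2$, so the restriction is
$\tau>\lambda\tau_0/[M\sqrt{z(\tau_0-z)}]$. Integrating first over $\tau$ we
find
\begin{align}
{\cal I}&=\int_0^{\tau_0}\!dz\,\frac{\tau_0-z}{1+z}
\left[\log\frac{M(\tau_0-z)^{3/2}z^{1/2}}{\lambda\tau_0(1+z)}-1\right]
\nonumber\\
&=\xi\left[\phi(x)\log\frac{M\tau_0}{\lambda}+2(1-x)-2\Li(1-x)
-\frac34\log^2x\right],
\end{align}
which completes the derivation of (\ref{rho}).

We turn to the four one-loop diagrams in which a gluon joins the $b$ or $s$
quark to the $c$ or $\bar c$. They change the two-body amplitude to
$s^\dagger(C_0\bar e+aC_2\langle A\rangle_{\bf n})b$. In the $\bar c$ diagrams
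we substitute ${\bf n}\to-{\bf n}$, so that the charm momentum is always
$r=p_1$. The denominators are then
$(l^2-\lambda^2)(l^2-2l\cdot r)(l^2-2l\cdot Q)$, with $Q=p_b$ or $Q=-p$. By the
Dirac equation and (\ref{fierz}), the corresponding numerators are
\begin{align}
{\cal N}^b&=8r\cdot p_b\,\bar J_A-2\bar l\hat p_b\bar J+2\bar J'\hat p_b\bar l
-4\bar J_A\hat l\bar r+4(J\cdot l)\bar l-4l^2\bar J',\nonumber\\
{\cal N}^s&=8r\cdot p\,\bar J_A-2\bar l\hat p\bar J+2\bar J'\hat p\bar l
+4\bar r\hat l\bar J_A+4(J'\cdot l)\bar l-4l^2\bar J.
\end{align}
Let ${\cal N}_j$ be the part of degree $j$ in $l$, evaluated at $l=yQ+\yb r$
with $\yb=1-y$, and let $D=(yQ+\yb r)^2-i0$. Integration over the loop momentum
and one Feynman parameter gives, after $\overline{\rm MS}$ subtraction,
\begin{equation}
A=-2\bar e-\sum_{b,s}\int_0^1\!dy\left[
\frac{{\cal N}_0}{2D}\log\frac D{\lambda^2}+\frac{{\cal N}_1}{D}
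+\frac{{\cal N}_2}{2D}+Z\Big(\log\frac D{\mu^2}-1\Big)\right],
\label{loop}
\end{equation}
with $Z^b=\bar J-4\bar J'$ and $Z^s=\bar J'-4\bar J$. The term $-2\bar e$
restores what is lost by using four-dimensional algebra in the ultraviolet
poles. In NDR, in $4-2\varepsilon$ dimensions, the two divergent Dirac
structures reduce to $4-8\varepsilon$ and $16-4\varepsilon$ times the Born
structure \cite{bw,bmr}. Each occurs twice, with coefficient
$+1/4\varepsilon$ and $-1/4\varepsilon$ respectively.

Now take the $s$ quark along the third axis, so that $\hat p=2\tau_0E_{22}$ and
$\hat p_b={\rm diag}(2,2\xi)$. Only the second row of $A$ contributes. Relative
to the Born term the amplitudes are $A_L=-A_{22}$ for $\bar e=\sigma_3$,
$A_T=A_{21}$ for $\bar e=E_{21}$, and $A_P=A_{22}$ for $\bar e=1$. The
longitudinal and transverse Born rates are $(1-x)^2$ and $2x(1-x)^2$, which
explains the weights in (\ref{h2}). We write $\chi=\nu_{11}$ and
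$\nu_\perp^2=\nu_{12}\nu_{21}$, with averages $\langle\chi^2\rangle=w$ and
$\langle\nu_\perp^2\rangle=2w$, and omit terms whose average vanishes to order
$w$.

The infrared divergence lies in
${\cal C}=2r\cdot Q\int dy\,D^{-1}\log(D/\lambda^2)$. It multiplies
$\bar J_A$, so only its first derivative with respect to $\chi$ is needed, at
$m=1$. Put $r\cdot Q=m_Q\cosh\vartheta$ with $m_Q^2=Q^2$, and
$k_\pm=m_Qe^{\pm\vartheta}-1$. Then $D=(1+k_+y)(1+k_-y)$. Taking the ratio of
these two factors as integration variable gives ${\cal C}=\Phi\coth\vartheta$,
where
\begin{align}
\Phi&=2\vartheta^2-2\vartheta\log\lambda^2
+4\vartheta\log\Big(1-\frac{k_-}{k_+}\Big)
+2\Li\Big(\frac{k_-e^{2\vartheta}}{k_+}\Big)-2\Li\Big(\frac{k_-}{k_+}\Big),
\nonumber\\
\frac{\partial\Phi}{\partial\vartheta}&=2\log\frac{m_Q^2}{\lambda^2}
-2(k_++k_-+2k_+k_-)\int_0^1\frac{y\,dy}{D}.\label{Phi}
\end{align}

For the $s$ quark diagrams let $S=2r\cdot p=2\tau_0(1-\chi)$, and let $j_0$,
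$j_1$, $j_2$ be the integrals of $\yb/D$, $y\yb/D$, $\yb^2/D$. Eq.~(\ref{loop})
gives
\begin{align}
A_L^s&=c_s-3Sj_0+Sj_1-2\chi(1-\chi)j_2,\nonumber\\
A_P^s&=c_s-3Sj_0+Sj_1-2(1-\chi)j_2,\nonumber\\
A_T^s&=c_s-Sj_0+\chi\,[(4+3S)j_0-4H_s]
+\nu_\perp^2[j_2-\tau_0(2j_0-j_1)],\label{As}
\end{align}
where $c_s=-7+3\log(m^2/\mu^2)$ and $H_s={\cal C}/2+S\int dy\,y/D$. In terms of
$\tilde u=m^2/(m^2+S)$ and ${\cal L}=\log(S/m^2)-i\pi$,
\begin{equation}
m^2j_0=-\tilde u{\cal L},\qquad m^2j_1=-\tilde u-\tilde u^2{\cal L},\qquad
j_2=j_0-j_1 .
\end{equation}
At $\beta=0$ one has $\tilde u=u$ and ${\cal L}=L_x+\ell$. With
${\cal D}=S\,\partial/\partial S$, a function $F$ of $S/m^2$ has the averages
$\langle F\rangle=F+\frac w2(5{\cal D}+{\cal D}^2)F$ and
$\langle\chi F\rangle=-w{\cal D}F$. In $H_s$ we keep a small $s$ quark mass and
use (\ref{Phi}) with $k_+\to-S-1$ and $k_-\to-1$. The mass drops out of the
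derivative,
\begin{equation}
{\cal D}H_s=(1+2u-u^2){\cal L}-1-u-\log\lambda^2 .
\end{equation}
The coefficients of $w$ in the averages of (\ref{As}) are therefore
\begin{align}
b_L^s&=u\ub(8-3u-3u^2){\cal L}-\tfrac32-10u+\tfrac32u^2+3u^3,\nonumber\\
b_P^s&=u\ub(8+9u+3u^2){\cal L}-\tfrac32-3u-\tfrac{15}2u^2-3u^3,\nonumber\\
b_T^s&=(6+4u-u^2-u^3){\cal L}-\tfrac{17}2-\tfrac32u-u^2-4\log\lambda^2 .
\label{bs}
\end{align}
In our units $\log\lambda^2=\log(\lambda^2/M_b^2)+L_x+\log2$.

For the $b$ quark diagrams $D=l_+l_--\yb^2\nu_\perp^2$, with
$l_+=\yb(1+\chi)+2\xi y$ and $l_-=\yb(1-\chi)+2y$. With
$c_b=-1+3\int dy\log(D/\mu^2)$ and $Y=(16\xi+8)y+(8\xi+12)\yb$ we find
\begin{align}
A_L^b={}&c_b-\int\frac{dy}D\,[8\nu_\perp^2y+(l_+-l_-)l_-],\qquad
A_P^b=c_b-\int\frac{dy}D\,(l_++l_-)l_-,\nonumber\\
A_T^b={}&c_b+2\chi{\cal C}+5\chi\int dy\log D\nonumber\\
&+\int\frac{dy}D\,\big[4\tau_0\yb-\chi Y-4(2\chi^2+\xi\nu_\perp^2)y
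+\nu_\perp^2\yb(\yb+\tau_0y)\big].\label{Ab}
\end{align}
At $\beta=0$, Eqs.~(\ref{As}) and (\ref{Ab}) and the constant $-2$ add up to
$a_L$, $a_P$ and $a_T$. Let $D_0$ and $\alpha_\pm$ be the values of $D$ and
$\yb/l_\pm$ at $\beta=0$. Then
$D/D_0=(1+\alpha_+\chi)(1-\alpha_-\chi)-\alpha_+\alpha_-\nu_\perp^2$, and the
coefficients of $w$ are
\begin{align}
b_L^b={}&\int dy\Big[-\frac{16y}{D_0}-8\alpha_+\alpha_-+\frac32\alpha_+^2
-\frac32\alpha_-^2+\frac{\alpha_+^3}{\alpha_-}\Big],\nonumber\\
b_P^b={}&\int dy\Big[-8\alpha_+\alpha_--\frac92\alpha_+^2-\frac32\alpha_-^2
-\frac{\alpha_+^3}{\alpha_-}\Big],\nonumber\\
b_T^b={}&2\partial_\chi{\cal C}+\int dy\Big[4(\alpha_+-\alpha_-)
-4\alpha_+\alpha_--\frac32(\alpha_+^2+\alpha_-^2)\Big]\nonumber\\
&+\int\frac{dy}{D_0}\big[(\alpha_+-\alpha_-)Y-8(1+\xi)y
+4\tau_0\yb(\alpha_+^2+\alpha_+\alpha_-+\alpha_-^2)\big].\label{bb}
\end{align}
In (\ref{Phi}) we now have $k_+=1/u$, $k_-=1$, $e^{2\vartheta}=\xi$ and
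$\partial_\chi=-\partial_\vartheta$, so that
\begin{equation}
2\partial_\chi{\cal C}=\frac{8x}{(1-x)^2}
\Big[\Phi_0-\phi(x)\log\frac{\lambda^2}{M_b^2}\Big]
+\frac{4(1+3u)(3+u)}{\ub^2}(\log2-uL_x).
\end{equation}
The remaining integrands are rational. They are split into partial fractions by
$\tau_0\alpha_+\alpha_-=\xi\alpha_+-\alpha_-$ and
$2\tau_0y/D_0=1/l_--1/l_+$, where at $\beta=0$ one has
$1/l_+=(\alpha_++u)/(1+u)$ and $1/l_-=(\alpha_-+1)/2$. One then needs only
\begin{gather}
\int dy\,\alpha_+=u(1+u)L_x-u,\qquad
\int dy\,\alpha_+^2=u+2u^2-2u^2(1+u)L_x,\nonumber\\
\int dy\,\alpha_+^3=\tfrac12u-\tfrac32u^2-3u^3+3u^3(1+u)L_x,
\end{gather}
and the same integrals for $\alpha_-$, obtained by $u\to1$ and $L_x\to\log2$.
Adding (\ref{bs}) and (\ref{bb}) gives $b_L$, $b_T$ and $b_P$ as stated in
(\ref{bLT}) and (\ref{etac}).

Since $h_2$ and $h_3$ are finite, no octet matrix element is needed to absorb a
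divergence at order $\alpha_sv^2$. The first uncancelled logarithm comes from
the $d^2$ term omitted in (\ref{88}). It is of order $v^4$ and corresponds to
the mixing with the octet $P$ wave operator known from quarkonium decays
\cite{bp}.

It remains to derive the $n_f$ term. At order $\alpha_s^2C_2^2$ a factor $n_f$
arises only when the gluon in $R_8$ splits into a light pair or acquires a
light quark loop. Both contributions follow from the emission rate
$g_3(\zeta)$ for a gluon of squared mass $\zeta$ \cite{sv}. We now use units
with $M_b=1$. For a small light quark mass $m_q$ the two contributions add to
$g_3$ the amount
\begin{equation}
\frac{\alpha_sn_f}{6\pi}\left[\int_{4m_q^2}\frac{d\zeta}{\zeta}
\Big(1+\frac{2m_q^2}{\zeta}\Big)\sqrt{1-\frac{4m_q^2}{\zeta}}\;g_3(\zeta)
-g_3\log\frac{\mu^2}{m_q^2}\right].
\end{equation}
As $m_q\to0$ this becomes the last term of (\ref{main}), with
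\begin{equation}
n_3=\lim_{\delta\to0}\left[\int_\delta\frac{d\zeta}{\zeta}\,g_3(\zeta)
+g_3\log\delta\right].
\end{equation}

At $v=0$ both charm propagators have the denominator $(\Delta+\zeta)/2$. Up to
a phase, $R_8$ then corresponds to the vector
$4\varepsilon^{\mu\nu\rho\sigma}k_\nu\epsilon_\rho e_\sigma/(\Delta+\zeta)$.
We square it, sum over polarizations and average over directions in the rest
frame of $q=P+k$. With $\Lambda=(\Delta+\zeta)^2-4\eta\zeta$, the result for
the $J/\Psi$ is
\begin{equation}
\frac{16}{(\Delta+\zeta)^2}\left\{
\Big[2\zeta+\frac{\Lambda(\eta+x)}{6\eta x}\Big]
\Big(\frac{q^\mu q^\nu}{\eta}-g^{\mu\nu}\Big)
+\frac{\Lambda}{2\eta}\,\frac{q^\mu q^\nu}{\eta}\right\}.
\end{equation}
For the $\eta_c$ the square bracket is replaced by $\Lambda/6x$ and the last
term is absent. Contraction with the $b\to s$ trace turns the two projectors
into $(1-\eta)(1+2\eta)/\eta$ and $(1-\eta)/\eta$. The phase space weight is
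$x(1-\eta)\sqrt\Lambda\,d\eta/\eta$. For the $J/\Psi$ we thus have
\begin{equation}
g_3(\zeta)=\int_{(\sqrt x+\sqrt\zeta)^2}^1\!d\eta\,
\frac{\sqrt\Lambda}{(\Delta+\zeta)^2}
\left[8(xF_1+F_2)\Lambda+96x\zeta F_2\right],
\end{equation}
and for the $\eta_c$ the same with $8F_2\Lambda$ in the bracket.

We integrate over $\zeta$ first, up to $(\sqrt\eta-\sqrt x)^2$. With
$\eta=x\cosh^2\theta$ and $\delta\to0$,
\begin{align}
U&=\int_0\frac{d\zeta\,\sqrt\Lambda}{(\Delta+\zeta)^2}
=1+\log\cosh\theta-\theta\coth\theta,\nonumber\\
V&=\int_\delta\frac{d\zeta}{\zeta}\sqrt\Lambda+\Delta\log\delta
=2\Delta\log\Delta-\Delta-\eta\log\eta+x\log x .
\end{align}
Hence
\begin{align}
n_3^{J/\Psi}&=\int_x^1\!d\eta\,\big[8(xF_1+F_2)(V-4\eta U)+96xF_2U\big],
\nonumber\\
n_3^{\eta_c}&=8\int_x^1\!d\eta\,F_2\,(V-4\eta U).\label{n3int}
\end{align}
The weights are sums of powers of $\eta$. The terms in $\theta\coth\theta$ are
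elementary, since
$\int d\eta\,\eta^n\theta\coth\theta
=2x^{n+1}\int_0^\Theta d\theta\,\theta\cosh^{2n+2}\theta$.
The only dilogarithm comes from
\begin{equation}
\int_x^1\frac{d\eta}{\eta}\log\Delta
=-\log x\,\log(1-x)-\Li(1-x)-\tfrac12\log^2x .
\end{equation}
Collecting terms gives $n_3$ as in (\ref{n3}) and (\ref{etac}).

The calculation can be compared with earlier work in several ways. For the
$J/\Psi$ at $v=0$, our $g_3$ and $g_2-8g_0$ equal $G_3/{\cal K}$ and
$G_2/{\cal K}$ of \cite{be}, the shift being the change to the
't~Hooft--Veltman scheme. The amplitudes $a_L$ and $a_T$ agree separately with
those of \cite{st}. For $x\to0$, $b_L$ and $b_P$ tend to $6\log2-6$. This is
the coefficient of $\chi^2$ in the light meson vertex kernel
$3(1-2y)\log y/(1-y)$ of \cite{bbns} at $y=(1+\chi)/2$, as it should be.

Soft divergences like that in $b_T$ are known from exclusive decays to $P$ wave
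charmonia \cite{song,bv,bgl}, and this offers a test of the divergent
integrals. Setting $\bar J=-\bar J'=\chi$ in (\ref{loop}), without the term
$-2\bar e$, projects on the $^1P_1$ state. In $\langle A_{22}\rangle/w$ the
coefficient of $\ell$ is then $-(4+4u-2u^2+2u^3)$, and the real part at
$x=0.4$ and $\lambda=M_b$ is $2.590$. Both agree with the function $f[^1P_1]$
of Beneke and Vernazza \cite{bv}, when their $1/\varepsilon+\log\mu^2$ is read
as $\log\lambda^2$.

Two further checks are available as $x\to1$. The $b$ quark is then at rest, and
(\ref{bb}) gives $b_L^b=b_T^b=12\log2-13$, as rotational invariance requires.
The square brackets in the closed forms for $n_3$ behave as
$-\frac{25}8(1-x)^4$ and $-\frac{29}{24}(1-x)^4$, in agreement with a direct
expansion of (\ref{n3int}).

To see the size of the new terms we insert $x=0.4$ and $\mu=M_b$ in the closed
forms:
\begin{equation}
\begin{array}{c|cccccc}
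&g_0&g_2&h_2&g_3&h_3&n_3\\ \hline
J/\Psi&0.648&24.84&5.73&0.451&4.39&-2.35\\
\eta_c&0.360&14.56&2.45&0.171&0.343&-0.958
\end{array}
\end{equation}
For $\vv=0.225$ \cite{bodwin} the interference term changes by less than 2\%.
The leading term of the double expansion is multiplied by $1+0.67\vv$ for the
$\eta_c$ and by $1+3.24\vv$ for the $J/\Psi$, which are increases of 15\% and
73\%. The difference is due to the dipole term $d$, which supplies $4.05$ of
the $4.39$ in $h_3$.

These percentages refer to fixed $M$ and $f$, the parameters used in
\cite{st}. If one fixes $M_c$ and the wave function at the origin instead, one
must also substitute $x\to x(1+\vv)$ and, for the $J/\Psi$,
$f^2\to f^2(1-\frac56\vv)$. The loss of phase space then overcompensates the
dipole term, and the $J/\Psi$ factor becomes $1-0.80\vv$.

The light quark term multiplies $g_3$ by $1-6.87\,\alpha_sn_f/6\pi$ for the
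$J/\Psi$ and by $1-7.26\,\alpha_sn_f/6\pi$ for the $\eta_c$. For
$\alpha_s=0.22$ and $n_f=3$ this is a reduction by about a quarter. A customary
guess for the gluonic terms is the replacement $-\frac23n_f\to\beta_0=9$
\cite{blm,sv}, which would instead slightly more than double $g_3$. The
corresponding scale for the coupling is only about $0.03M_b$, a warning that
the series for this term may converge poorly.

These findings support the doubts raised in \cite{bmr} about keeping only the
two-body part of the $\alpha_s^2C_2^2$ term. The first multi-body piece to be
calculated has a large coefficient. Moreover, because of the $\log\lambda$ in
$b_T$, the two-body part is not even finite once $v\neq0$.

For a comparison with experiment some model of the remaining $\alpha_s^2$ terms
is unavoidable. In the spirit of \cite{be,bmr} we complete the square in $C_0$
and add the square of the absorptive part at $v=0$,
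\begin{align}
\frac{\Gamma_{J/\Psi}}{\cal K}\approx{}&(g_0-ag_1)
\Big[C_0-aC_2\frac{g_2+wh_2}{2g_0}\Big]^2\nonumber\\
&+a^2C_2^2(1-x)^2\big[({\rm Im}\,a_L)^2+2x({\rm Im}\,a_T)^2\big]
+aC_2^2\{\cdots\},\label{est}
\end{align}
where the curly bracket is that of (\ref{main}). Unlike (\ref{main}), this is
only an estimate. We take $C_0=0.55$ and $C_2=1.07$ from \cite{bmr},
$\alpha_s=0.22$ and $g_1(0.4)=4.65$. The normalization of \cite{bmr} with
$f=0.41$~GeV corresponds to ${\cal K}/\Gamma_{tot}\approx2.3\%$. Without the
new terms, (\ref{est}) gives a branching ratio of $0.06\%$. The relativistic
correction raises it to $0.08\%$. Adding the light quark term gives $0.07\%$ as
it stands, and $0.11\%$ with the replacement by $\beta_0$. The measured direct
branching ratio, as quoted in \cite{bmr}, is $(0.80\pm0.08)\%$.

We conclude that the colour singlet $S$ wave rates are infrared finite through
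order $\alpha_sv^2$, where they are now known analytically. The static
approximation used so far misses a correction of about 70\% to the leading
$J/\Psi$ term at fixed mass and decay constant. This correction is nevertheless
much too small to account for the measured rate, so the case for a large colour
octet contribution stands. In the counting $C_0/C_2\sim\alpha_s\sim v^2$, the
$n_f$ independent multi-body part of the $\alpha_s^2C_2^2$ term is the one piece
of the first correction that is still missing.

\newpage
\end{document}
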